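\documentclass[a4paper,10pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newenvironment{Proofof}[1]{\vspace{1ex}\noindent{\bf Proof of #1:}}{\hfill\qed\vspace{2ex}}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\lsr}{\check{\rho}}

\title{Interior points of overlapping fractal percolation: a host-parasite approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

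\begin{document}

\maketitle

\begin{abstract}
We study the random set obtained by percolation on the coding tree of a homogeneous self-similar or self-affine set of finite type. Rational projections of Mandelbrot percolation and differences of independent random Cantor sets are examples. \textsc{Orgov\'anyi} and \textsc{Simon} \cite{OS} conjectured that the existence of interior points is decided by the lower spectral radius of the mean matrices. We disprove this conjecture and find the correct criterion. Interior points exist iff every point of some open set is hit with positive probability, and this holds iff the mean matrices satisfy a growth condition in one fixed generation. For retention probability $p$ the criterion reads $p\beta>1$, where $\beta$ is a branching number, so there is no interior at the critical value. For the systems of \cite{OS} we also determine exactly when a phase of positive measure and empty interior occurs. The proofs treat cylinders as parasites in dividing cells and follow them along cell lines, in the terminology of \textsc{Alsmeyer} and \textsc{Gr\"ottrup} \cite{AG}.
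\end{abstract}

\section{Introduction}\label{Sec.Intro}

Fractal percolation creates a random compact set by splitting a set into smaller copies of itself, discarding some of them at random, and repeating this inside those that remain. If the copies overlap, as they do after a projection or when two such sets are added, the limit may contain a ball although each copy is at risk of deletion. The question of when this happens has been studied for projections \cite{FG,RS} and for differences of random Cantor sets \cite{DS,DD,DK}, where it is a random version of a problem of Palis.

The work closest to ours is that of \textsc{Orgov\'anyi} and \textsc{Simon} \cite{OS}. They consider maps $x\mapsto x/L+t_i$ with integers $L$ and $t_i$, retain each copy with probability $p$, and encode the overlaps in $L$ nonnegative matrices. Let $\lambda$ be the Lyapunov exponent and $\lsr$ the lower spectral radius of these matrices. Under a mild condition they prove that the limit set can have positive Lebesgue measure iff $pe^{\lambda}>1$, and that it has no interior if $p\lsr<1$. They conjecture that, conversely, $p\lsr>1$ produces interior points, and they verify this in special cases. An earlier theorem of \textsc{Dekking} and \textsc{Kuijvenhoven} \cite{DK} points the same way. For differences of random Cantor sets that satisfy a joint survival and an irreducibility condition, the lower spectral radius of certain $2\times2$ matrices decides the matter whenever it differs from one.

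\vspace{.2cm}
We show that the conjecture is false, and we replace it by a necessary and sufficient condition. The condition is valid in every dimension, needs no irreducibility or positivity of the matrices, and covers the critical case. It applies to correlated percolation and to sums of two independent Bernoulli percolations as well.

Our terminology comes from host-parasite branching models. \textsc{Bansaye} \cite{Ba} and \textsc{Alsmeyer} and \textsc{Gr\"ottrup} \cite{AG} analyze parasites in a population of dividing cells by following one cell line, along which the parasites form a branching process in random environment (BPRE). Counts of cells are then recovered from probabilities along that line. In \cite{AG}, cells may also mutate irreversibly from a type $\sfA$ to a type $\sfB$, and survival of the $\sfA$-parasites is characterized by an inequality for a mean in a single generation. All three ingredients have analogues here, but we ask for survival along \emph{every} cell line below some cell. The link between BPRE and projections of random Cantor sets goes back to \textsc{Dekking} and \textsc{Grimmett} \cite{DG} and is also used in \cite{OS}. Further borrowed ideas are credited where they occur.

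\vspace{.2cm}
Let us fix the notation. Let $I$ be an alphabet of $m$ letters, $Q$ an invertible $d\times d$ matrix of spectral radius less than one, and
\[
S_i(x):=Qx+t_i,\qquad x\in\R^d,\ i\in I.
\]
Different letters may carry the same map. Put $\T:=\bigcup_{n\ge0}I^n$ and $S_v:=S_{v_1}\circ\dots\circ S_{v_n}$ for $v\in I^n$. Let $K$ be the attractor and $K_v:=S_v(K)$. Since we look for interior points of subsets of $K$, we always assume that
\begin{equation}\tag{SA1}\label{SA1}
K\text{ has nonempty interior.}
\end{equation}
If $|u|=|v|$, then $S_u^{-1}\circ S_v$ is a translation. Its vector is called the \emph{offset} of $v$ relative to $u$. Our second standing assumption is the finite type condition
\begin{equation}\tag{SA2}\label{SA2}
\cN:=\{S_u^{-1}(S_v(0)):|u|=|v|,\ K_u\cap K_v\ne\emptyset\}\ \text{ is finite,}
\end{equation}
and we put $N:=\#\cN$. The condition holds, for instance, if $Q^{-1}$ is an integer matrix and the $t_i$ are rational, or if $d=1$, $Q^{-1}$ is a Pisot number and $t_i\in\mathbb{Z}[Q^{-1}]$; see \cite{NW}.

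A random subtree $\cT\subset\T$ of \emph{retained} words is chosen in one of two ways.
\begin{enumerate}[(I)]
\item Let $(\xi_v)_{v\in\T}$ be iid random subsets of $I$. The empty word is retained, and $vi$ is retained iff $v$ is retained and $i\in\xi_v$. If the events $\{i\in\xi_v\}$, $i\in I$, are independent, we speak of \emph{Bernoulli percolation}.
\item Let $I=I'\times I''$ and $t_{(i,j)}=t'_i+t''_j$. Suppose that, in each of the systems $(Qx+t'_i)_{i\in I'}$ and $(Qx+t''_j)_{j\in I''}$, distinct words of equal length define distinct maps. A word $(v',v'')$ is retained iff $v'$ and $v''$ are retained in two independent Bernoulli percolations whose retention probabilities all lie in $(0,1)$.
\end{enumerate}
Write $\cT_n:=\cT\cap I^n$, and let $\cF_n$ be generated by the random choices that decide the first $n$ levels. The object of study is
\[
\Lambda:=\bigcap_{n\ge0}\Lambda_n,\qquad\text{where}\quad\Lambda_n:=\bigcup_{v\in\cT_n}K_v .
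\]
In model (II), $\Lambda$ is the sum of two independent random sets. In both models
\[
\Lambda=\bigcup_{v\in\cT_n}S_v(\Lambda^v),
\]
where $\Lambda^v$ is the copy of $\Lambda$ built from the random choices below $v$. The last standing assumption, which is automatic in (II), is
\begin{equation}\tag{SA3}\label{SA3}
p_i:=\Prob(i\in\cT_1)>0\ \text{ for all }i\in I\qquad\text{and}\qquad\kappa:=\Prob(\cT_1=\emptyset)>0 .
\end{equation}
Thus $p_i\in(0,1)$, and $v\in I^n$ is retained with probability $p_v:=p_{v_1}\cdots p_{v_n}$.

\vspace{.2cm}
Now regard each $u\in\T$ as a \emph{cell} with daughters $ui$, $i\in I$. The \emph{parasites} in $u$ are the words $v\in\cT_{|u|}$ with $K_v\cap K_u\ne\emptyset$, and $Z_u(g)$ is the number of those with offset $g\in\cN$. A cell is \emph{contaminated} if it hosts a parasite. A \emph{cell line} is a sequence $\omega\in I^{\N}$, and $\pi(\omega)$ is the point of $K$ that it codes. One word may be a parasite in several cells, so different cells do not evolve independently. This will do no harm.

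Section \ref{Sec.Basic} collects the facts about cell lines that we need. The main results are formulated in Section \ref{Sec.Results}, and their proofs occupy Section \ref{Sec.Proofs}. A list of symbols closes the paper.

\section{Basic Results}\label{Sec.Basic}

\subsection{The parasites along a cell line}

For $w\in I^n$ and $g,g'\in\cN$ define the mean matrix
\[
M_w(g,g'):=\sum_{v\in I^n}p_v\,\mathbf 1_{\{S_w^{-1}(g+S_v(0))=g'\}},
\]
and let $\cN(u):=\{g:M_u(0,g)>0\}$. This is the set of offsets that can occur in cell $u$, and it does not depend on the $p_i$.

\begin{Proposition}\label{Prop.Line}
Let $u,w,w'\in\T$.
\begin{enumerate}[(a)]
\item Given $\cF_{|u|}$, a parasite with offset $g$ in $u$ has on average $M_w(g,g')$ descendants with offset $g'$ in $uw$. Moreover, $M_{ww'}=M_wM_{w'}$ and $\E Z_u(g)=M_u(0,g)$.
\item Given $\cF_n$, words in $\cT_n$ that define the same map are the roots of independent copies of $\cT$. This applies in particular to parasites with the same offset in the same cell.
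\item $\pi(\omega)\in\Lambda$ iff infinitely many cells on the line $\omega$ are contaminated.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) If $v$ has offset $g$ relative to $u$, then $vv'$ has offset $S_w^{-1}(g+S_{v'}(0))$ relative to $uw$. Given that $v$ is retained, so is $vv'$ with probability $p_{v'}$. If two cylinders of the same level meet, then so do their ancestors at each level. Hence all intermediate offsets lie in $\cN$, which gives the product formula.

(b) This is clear in model (I). In model (II), two distinct words $(v',v'')$ with the same map differ in both coordinates, because the map and one coordinate determine the other. They therefore use disjoint sets of coins.

(c) If $\pi(\omega)\in\Lambda_n$, then the $n$th cell on $\omega$ is contaminated. If that cell is contaminated, then the distance from $\pi(\omega)$ to $\Lambda_n$ is at most $\operatorname{diam}(Q^nK)$, which tends to $0$. The sets $\Lambda_n$ are compact and decreasing, and the claim follows.
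\end{proof}

Let $(V_n)_{n\ge0}$ be a \emph{random cell line}, with iid uniform letters independent of $\cT$. In model (I), $(Z_{V_n})_{n\ge0}$ is a multitype BPRE. In both models, for any events $E_u$, $u\in I^n$,
\begin{equation}\label{Eq.ManyToOne}
\E\,\#\{u\in I^n:E_u\text{ occurs}\}=m^n\,\Prob(E_{V_n}).
\end{equation}

The mean matrices are related to the operator
\[
\cL\phi(x):=\sum_{i\in I}p_i\,\phi(S_i^{-1}x)
\]
as follows. If $\phi$ vanishes outside $K$, then
\begin{equation}\label{Eq.Transfer}
\cL^n\phi(S_wy-g)=\sum_{g'\in\cN}M_w(g,g')\,\phi(y-g')\qquad\text{for }y\in K,\ g\in\cN,\ w\in I^n .
\end{equation}
Indeed, $S_v^{-1}(S_wy-g)=y-g'$ with $g'=S_w^{-1}(g+S_v(0))$. If $\phi(y-g')\ne0$, then $K$ meets $K+g'$, so that $g'\in\cN$.

\subsection{The survival probability of a cell line}

Put
\[
h(x):=\Prob(x\in\Lambda)\qquad\text{and}\qquad\psi(x):=-\log(1-h(x)).
\]
By Proposition \ref{Prop.Line}(c), $h(\pi(\omega))$ is the probability that the parasites survive along $\omega$. The first moment method gives $h\le\cL h$. The next result improves this by a quadratic term, in the spirit of the bounds of \textsc{Agresti} \cite{Ag} for branching processes in varying environment. That term will decide the critical case.

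\begin{Proposition}\label{Prop.Quadratic}
The function $\psi$ is bounded, upper semicontinuous and zero outside $K$. There is a constant $a>0$ such that $\psi+a\psi^2\le\cL\psi$.
\end{Proposition}

\begin{proof}
We have $h\le1-\kappa$, and $h$ is the decreasing limit of the upper semicontinuous functions $x\mapsto\Prob(x\in\Lambda_n)$. This gives the first assertion.

Fix $x$, and put $X:=\sum_{i\in\cT_1}\psi(S_i^{-1}x)$ and $s:=\E X=\cL\psi(x)$. Given $\cF_1$, the events $\{S_i^{-1}x\notin\Lambda^i\}$, $i\in\cT_1$, are independent in model (I). In model (II) they are decreasing events in independent coins, so Harris' inequality applies. In either case
\[
e^{-\psi(x)}=\Prob(x\notin\Lambda)\ \ge\ \E e^{-X}\ \ge\ \kappa+(1-\kappa)e^{-s/(1-\kappa)}=:e^{-f(s)},
\]
where the second inequality is Jensen's, conditionally on $\cT_1\ne\emptyset$. Now $f(0)=0$, $f'(0)=1$, $f''<0$, and $s$ ranges over a bounded set. Hence $\psi(x)\le s-as^2$ for some $a>0$ independent of $x$. In particular $\psi(x)\le s$, and therefore $\psi(x)+a\psi(x)^2\le s$.
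\end{proof}

\subsection{Expanding families}

For $R\subset\cN$ and $w\in\T$ let
\[
\mu_{R,w}(g'):=\sum_{g\in R}M_w(g,g').
\]
This is the mean load of $uw$ if $u$ hosts one parasite of each offset in $R$. A family $\cR$ of nonempty subsets of $\cN$ is \emph{admissible} if at least one of its members is contained in some $\cN(u)$. Put
\begin{equation}\label{Eq.Gamma}
\gamma_n(\cR):=\min_{R\in\cR}\ \min_{w\in I^n}\ \max_{R'\in\cR}\ \min_{g\in R'}\ \mu_{R,w}(g).
\end{equation}
We call an admissible family \emph{expanding} if $\gamma_n(\cR)>1$ for some $n\ge1$. In words: whichever descendant cell $n$ generations later is chosen, each group of offsets in $\cR$ reproduces some group in $\cR$ with a mean factor greater than one. The product formula in Proposition \ref{Prop.Line}(a) gives
\begin{equation}\label{Eq.Supermult}
\gamma_{n+k}(\cR)\ge\gamma_n(\cR)\,\gamma_k(\cR).
\end{equation}

\textsc{Rams} and \textsc{Simon} \cite{RS} obtained intervals from a regular function $\phi$ with $\cL\phi\ge(1+\varepsilon)\phi$. The following proposition requires no regularity, which matters because $\psi$ may be very irregular. Passing from offsets to sets of offsets, as in the subset construction for finite automata, takes the place of regularity.

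\begin{Proposition}\label{Prop.Family}
Let $\phi:\R^d\to[0,\infty)$ be bounded, zero outside $K$ and bounded away from zero on some ball. If $\phi+a\phi^2\le\cL\phi$ for some $a>0$, then an expanding family exists.
\end{Proposition}

\begin{proof}
After scaling $\phi$ and changing $a$, we may assume $\phi\le1$. Let $\cR$ consist of all $R\subset\cN$ with
\[
\inf_{y\in K}\ \sum_{g\in R}\phi(y-g)>0 .
\]
Such sets are nonempty. For any $\nu:\cN\to[0,\infty)$ and $b>0$,
\begin{equation}\label{Eq.Truncation}
\inf_{y\in K}\sum_{g\in\cN}\nu(g)\phi(y-g)\ge b\qquad\text{implies}\qquad\Big\{g:\nu(g)\ge\frac b{2N}\Big\}\in\cR,
\end{equation}
because the remaining offsets contribute at most $b/2$ to the sum.

The ball in the hypothesis lies in $K$ and so contains a cylinder $K_u$. By \eqref{Eq.Transfer} and $\phi\le\cL^{|u|}\phi$,
\[
\sum_gM_u(0,g)\phi(y-g)\ge\phi(S_uy),\qquad y\in K,
\]
and the right side is bounded away from zero. Hence $\cR$ contains a subset of $\cN(u)$ by \eqref{Eq.Truncation}, and $\cR$ is admissible. As $\cR$ is finite, the infima defining it have a common lower bound $c>0$.

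Let $R\in\cR$ and $w\in I^k$ with $k\ge0$. From $\phi\le\cL^k\phi$ and \eqref{Eq.Transfer} we get
\[
\sum_g\mu_{R,w}(g)\phi(y-g)\ \ge\ \sum_{g\in R}\phi(S_wy-g)\ \ge\ c,\qquad y\in K.
\]
So $\{g:\mu_{R,w}(g)\ge c/2N\}\in\cR$. Applying \eqref{Eq.Transfer} to $\phi^2$, and the Cauchy--Schwarz inequality on this set, we find
\begin{equation}\label{Eq.Gain}
\sum_{g\in R}\cL^k(\phi^2)(S_wy-g)=\sum_g\mu_{R,w}(g)\phi(y-g)^2\ \ge\ \frac c{2N}\cdot\frac{c^2}{N},\qquad y\in K.
\end{equation}

Iterating the hypothesis gives $\cL^n\phi\ge\phi+a\sum_{k=0}^{n-1}\cL^k(\phi^2)$. Let $w\in I^n$ and $y\in K$. For each $k<n$ we can write $S_wy=S_{w'}y'$ with $w'\in I^k$ and $y'\in K$, so \eqref{Eq.Gain} applies to every term of the sum. Thus
\[
\sum_g\mu_{R,w}(g)\phi(y-g)=\sum_{g\in R}\cL^n\phi(S_wy-g)\ \ge\ \frac{nac^3}{2N^2}.
\]
By \eqref{Eq.Truncation}, $\gamma_n(\cR)\ge nac^3/(4N^3)$, and this exceeds $1$ for large $n$.
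\end{proof}

\section{Existence of interior points}\label{Sec.Results}

If $\Lambda$ contains a given ball with positive probability, then each point of the ball is hit with positive probability. The converse is not obvious, since uncountably many cell lines have to survive at once. Our first theorem says that it holds after passing to a smaller ball, and that the matter is decided by finitely many inequalities between means.

\begin{Theorem}\label{Thm.Main}
In both models the following statements are equivalent:
\begin{enumerate}[(1)]
\item $\Lambda$ has nonempty interior with positive probability.
\item $\Prob(\Lambda\ne\emptyset)>0$, and almost surely $\Lambda$ is the closure of its interior.
\item There is a nonempty open set $O$ such that $\Prob(x\in\Lambda)>0$ for every $x\in O$.
\item An expanding family exists.
\end{enumerate}
\end{Theorem}

To turn this into a threshold, let $\T_x:=\{v\in\T:x\in K_v\}$ be the tree of codings of $x\in K$. Its \emph{branching number} is
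\[
\br(\T_x):=\sup\Big\{b\ge1:\ \inf_\Pi\sum_{v\in\Pi}b^{-|v|}>0\Big\},
\]
where $\Pi$ runs through the sets of vertices that meet every infinite ray from the root. Put
\[
\beta:=\sup_{O}\ \inf_{x\in O}\ \br(\T_x),
\]
the supremum being taken over all nonempty open sets $O\subset\R^d$ contained in $K$.

\begin{Theorem}\label{Thm.Threshold}
\begin{enumerate}[(a)]
\item Whether the statements of Theorem \ref{Thm.Main} hold depends on the law of $\cT$ only through the vector $(p_i)_{i\in I}$. The vectors for which they hold form an open subset of $(0,1)^I$.
\item If $p_i=p$ for all $i$, then they hold iff $p\beta>1$. Moreover,
\[
p\beta=\sup\{\gamma_n(\cR)^{1/n}:n\ge1,\ \cR\text{ admissible}\}.
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
Model (II) with $Q=1/L$, $t'_i=i/L$ and $t''_j=-j/L$ describes the difference of two independent $L$-adic Bernoulli random Cantor sets. The two theorems give a necessary and sufficient condition for this difference to contain an interval, for all retention probabilities in $[0,1)$, critical ones included. Letters of probability zero are simply dropped, and if \eqref{SA1} then fails there is nothing to decide.

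The assumption $\kappa>0$ cannot be omitted, for the dyadic subdivision of $[0,1]$ with all words retained has no expanding family. We do not know whether (1) and (3) remain equivalent without \eqref{SA2}.
\end{Remark}

We now compare $\beta$ with the lower spectral radius in the setting of \cite{OS}. An \emph{integer system} consists of maps $S_i(x)=x/L+t_i$ on $\R$, where $L\ge2$ and the $t_i$ are integers, $\min_it_i=0$, and $\max_it_i$ is a positive multiple of $L-1$. Let $\eta$ be the law of $\sum_{k\ge1}t_{i_k}L^{1-k}$ for iid uniform letters $i_k$. The \emph{basic intervals} are those $J^U:=[LU,L(U+1)]$, $U\in\mathbb Z$, that have positive $\eta$-measure. For $\theta\in\{0,\dots,L-1\}^n$, let $J^U_\theta$ be the $L$-adic subinterval of $J^U$ with digits $\theta$. Define
\[
C_\theta(U,V):=\#\{v\in I^n:S_v(J^V)=J^U_\theta\}.
\]
Then $C_\theta=C_{\theta_1}\cdots C_{\theta_n}$, and $C_j(U,V)=\#\{i:t_i=LU+j-V\}$ for a single digit $j$.

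The system is \emph{good} if no $C_j$ has a zero row or column and some product $C_\theta$ is strictly positive. In that case every $J^U_\theta$ has positive measure, so $K$ is the union of the basic intervals and \eqref{SA1} holds. Let $\|\cdot\|$ denote the sum of the entries, and put
\[
\lsr:=\lim_{n\to\infty}\min_{|\theta|=n}\|C_\theta\|^{1/n}=\inf_{|\theta|\ge1}\|C_\theta\|^{1/|\theta|},
\qquad
\lambda:=\lim_{n\to\infty}\frac1n\log\|C_{\theta_1}\cdots C_{\theta_n}\|.
\]
The second limit is the almost sure one for iid uniform digits. For Bernoulli percolation with parameter $p$ on a good system, the following is proved in \cite{OS}:
\begin{enumerate}[(i)]
\item If $pe^\lambda>1$, then $\Lambda$ has positive Lebesgue measure a.s.\ on $\{\Lambda\ne\emptyset\}$. If $pe^\lambda\le1$, it is a.s.\ a null set.
\item If $p\lsr<1$, then $\Lambda$ has a.s.\ no interior.
\end{enumerate}

By Theorem \ref{Thm.Threshold}, the conjecture of \cite{OS} amounts to $\beta=\lsr$. But $\lsr$ measures only the growth of the mean number of parasites. That mean may be carried by offsets which, earlier on the same line, passed through a bottleneck and died out. This is the difference between growth rate and branching number of a tree \cite{Ly}, and it occurs for projections of simple planar carpets.

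\begin{Theorem}\label{Thm.Counter}
Let $L\ge4$. Consider the planar carpet generated by the maps $z\mapsto(z+(i,j))/L$, where $0\le i,j\le L-1$ and $i+j\notin\{L-2,L\}$. Its projection under $(x,y)\mapsto L(x+y)$ is the good integer system with $t_{(i,j)}=i+j$, and
\[
\lsr\ge\sqrt{L-2},\qquad\text{whereas}\qquad\beta=1 .
\]
Hence the projected percolation has a.s.\ no interior for every $p<1$. If each map is repeated $k$ times, then $\lsr\ge k\sqrt{L-2}$ and $\beta=k$.
\end{Theorem}

So the conjectured threshold may be arbitrarily close to $0$ while the true one is $1$. The last sentence of the theorem shows that the conjecture also fails when the true threshold lies in $(0,1)$.

Finally, \cite{OS} exhibits an interval of parameters with positive measure and empty interior when the matrices are invertible, pinching and twisting. Our last result determines this interval and says exactly when it is present.

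\begin{Theorem}\label{Thm.Phase}
For a good integer system the following alternative holds.
\begin{enumerate}[(a)]
\item If $\eta$ is absolutely continuous, then $\beta=\lsr=e^\lambda=m/L$.
\item Otherwise $1\le\beta\le\lsr<e^\lambda$.
\end{enumerate}
The parameters $p\in(0,1)$ for which Bernoulli percolation yields, with positive probability, a set of positive measure and empty interior are those with $e^{-\lambda}<p\le1/\beta$. Such parameters exist iff $\eta$ is not absolutely continuous.
\end{Theorem}

\section{Proofs}\label{Sec.Proofs}

We first show that a heavily contaminated cell can be produced. In \cite{DS,DD} this is ensured by additional hypotheses on the offspring law.

\begin{Lemma}\label{Lem.Start}
If $\cR$ is expanding, there is a set $R_0\in\cR$ with the following property. For every $z\in\N$ there is a cell $u_0$ such that
\[
\Prob\big(Z_{u_0}(g)\ge z\text{ for all }g\in R_0\big)>0 .
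\]
\end{Lemma}

\begin{proof}
Choose $R_0\in\cR$ and $u$ with $R_0\subset\cN(u)$, and let $c:=\min_{g\in R_0}M_u(0,g)>0$. Then $\E Z_{uw}(g')\ge c\,\mu_{R_0,w}(g')$ for all $w$ and $g'$. By \eqref{Eq.Supermult}, the right side exceeds $1$ for suitable $w$ and $g'$. So there are distinct words $v,v'$ of equal length with $S_v=S_{v'}$ that are both retained with positive probability.

By Proposition \ref{Prop.Line}(b) and induction on $j$, with positive probability there are at least $2^j$ retained words of length $j|v|$ that define the map $S_v^j$. They are parasites with offset $0$ in the cell $v^j=v\cdots v$. Take $2^j\ge Nz$ and assign $z$ of them to each $g\in R_0$. Independently of the others, each has with positive probability a descendant with the assigned offset in the cell $u_0:=v^ju$.
\end{proof}

\begin{Proofof}{Theorem \ref{Thm.Main}}
``(1)$\Rightarrow$(3)'' Some ball with rational centre and radius is contained in $\Lambda$ with positive probability.

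\vspace{.2cm}
``(3)$\Rightarrow$(4)'' By Proposition \ref{Prop.Quadratic}, the sets $\{\psi\ge1/k\}$, $k\in\N$, are closed, and they cover $O$. By Baire's theorem one of them contains a ball. Now apply Proposition \ref{Prop.Family} with $\phi=\psi$.

\vspace{.2cm}
``(4)$\Rightarrow$(1)'' We combine doubling loads with a large deviation bound, as is done in \cite{FG,DS}.

\vspace{.1cm}
\textsc{Step 1:} Cells of type $\sfA$ and $\sfB$. By \eqref{Eq.Supermult} we can fix $n$ with $\gamma_n(\cR)\ge3$. For $R\in\cR$ and $w'\in I^n$, fix a set $R'(R,w')\in\cR$ on which $\mu_{R,w'}\ge3$. Let $z$ be an integer to be chosen in Step 3, and take $R_0$ and $u_0$ from Lemma \ref{Lem.Start}. We condition on the event in that lemma, which belongs to $\cF_{|u_0|}$.

Consider only the cells $u_0w$ with $|w|$ a multiple of $n$, and call $u_0w$ the mother of $u_0ww'$ if $w'\in I^n$. Define $R_\varnothing:=R_0$ and $R_{ww'}:=R'(R_w,w')$. The cell $u_0$ has type $\sfA$. For $k\ge1$, a cell $u_0w$ with $|w|=kn$ has type $\sfA$ if its mother has type $\sfA$ and
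\[
Z_{u_0w}(g)\ge2^kz\qquad\text{for all }g\in R_w .
\]
All other cells have type $\sfB$. Thus $\sfB$-cells have only $\sfB$-descendants, and every $\sfA$-cell is contaminated.

\vspace{.1cm}
\textsc{Step 2:} The probability of a mutation. Let $|w|=kn$ and $w'\in I^n$. Condition on $\cF_{|u_0w|}$ and suppose that $u_0w$ has type $\sfA$. For each $g\in R_w$, select $z_k:=2^kz$ of its parasites with offset $g$.

By Proposition \ref{Prop.Line}, the number of their descendants with offset $g'$ in $u_0ww'$ is a sum of $z_k$ independent variables with values in $[0,m^n]$ and mean $M_{w'}(g,g')$. By Hoeffding's inequality, it is smaller than $z_k(M_{w'}(g,g')-1/N)$ with probability at most $e^{-c_0z_k}$, where $c_0:=2/(Nm^n)^2$. If this happens for none of the at most $N^2$ pairs $(g,g')$, then
\[
Z_{u_0ww'}(g')\ \ge\ z_k\big(\mu_{R_w,w'}(g')-1\big)\ \ge\ 2z_k\qquad\text{for all }g'\in R_{ww'} .
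\]
Hence $u_0ww'$ has type $\sfB$ with conditional probability at most $N^2e^{-c_0z_k}$.

\vspace{.1cm}
\textsc{Step 3:} No mutation occurs. By Step 2, a random cell line issuing from $u_0$ passes from $\sfA$ to $\sfB$ in its $(k+1)$st step with probability at most $N^2e^{-c_02^kz}$. By \eqref{Eq.ManyToOne}, applied below $u_0$, the expected number of $\sfB$-cells with an $\sfA$-mother is at most
\[
\sum_{k\ge0}m^{(k+1)n}N^2e^{-c_02^kz}.
\]
This is less than $1$ if $z$ is large. With positive probability, all cells under consideration then have type $\sfA$. In that case $K_{u_0}\subset\Lambda$ by Proposition \ref{Prop.Line}(c), and $K_{u_0}$ has interior points by \eqref{SA1}.

\vspace{.2cm}
``(1)$\Rightarrow$(2)'' Let $q<1$ be the probability that $\Lambda$ has no interior. In model (I) put $k_n:=\#\cT_n$. In model (II) let $k_n$ be the smaller of the $n$th generation sizes of the two percolations. Then $\cT_n$ contains $k_n$ words $v$ whose sets $\Lambda^v$ are conditionally independent, so
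\[
\Prob(\Lambda\text{ has no interior}\mid\cF_n)\le q^{k_n}.
\]
The extinction-explosion principle for Galton--Watson processes gives $k_n\to\infty$ a.s.\ on $\{\Lambda\ne\emptyset\}$. By L\'evy's zero-one law, $\Lambda$ has interior points a.s.\ on this event. The same is true of every $\Lambda^v$. Each point of $\Lambda$ lies in $S_v(\Lambda^v)\subset\Lambda$ for arbitrarily long retained words $v$, and (2) follows.

\vspace{.2cm}
The implication ``(2)$\Rightarrow$(1)'' is trivial.
\end{Proofof}

\begin{Proofof}{Theorem \ref{Thm.Threshold}}
(a) Admissibility does not involve the law of $\cT$, and each $\gamma_n(\cR)$ is a continuous function of $(p_i)_{i\in I}$.

\vspace{.2cm}
(b) By (a) we may assume that $\cT$ is Bernoulli percolation. Now $x\in\Lambda$ iff $\cT\cap\T_x$ is infinite. By the theorem of \textsc{Lyons} \cite{Ly}, this has positive probability if $p\,\br(\T_x)>1$, and probability zero if $p\,\br(\T_x)<1$.

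So $p\beta>1$ implies statement (3) of Theorem \ref{Thm.Main}. Conversely, if (3) holds for $p$, then by (a) it holds for some $p'<p$. This gives $p'\beta\ge1$ and hence $p\beta>1$.

The supremum in (b) has the form $p\beta'$ with $\beta'$ independent of $p$. The family $\{\{0\}\}$ shows that $\beta'\ge1$, and $\beta\ge1$ by definition. By Theorem \ref{Thm.Main}, the inequalities $p\beta'>1$ and $p\beta>1$ are equivalent for all $p\in(0,1)$. Therefore $\beta'=\beta$.
\end{Proofof}

\begin{Proofof}{Theorem \ref{Thm.Counter}}
The images of $[0,2L]$ under the maps $S_i$ are the intervals $[t,t+2]$ with $t\in\{0,\dots,2L-2\}\setminus\{L-2,L\}$. They cover $[0,2L]$, so $K=[0,2L]$ and the basic intervals are $J^0$ and $J^1$. Each of these values $t$ occurs $\min(t+1,2L-1-t)$ times. Hence
\[
C_0=\begin{pmatrix}1&0\\0&L\end{pmatrix},\quad
C_1=\begin{pmatrix}2&1\\L-2&0\end{pmatrix},\quad
C_{L-2}=\begin{pmatrix}0&L-2\\1&2\end{pmatrix},\quad
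C_{L-1}=\begin{pmatrix}L&0\\0&1\end{pmatrix},
\]
and
\[
C_j=\begin{pmatrix}j+1&j\\L-1-j&L-j\end{pmatrix}\qquad\text{for }2\le j\le L-3 .
\]
No row or column vanishes and $C_1^2$ is strictly positive, so the system is good. All the determinants have modulus at least $L-2$. Thus
\[
\|C_\theta\|^2\ge|\det C_\theta|\ge(L-2)^{|\theta|},
\]
which gives $\lsr\ge\sqrt{L-2}$.

Let $x=L(U+\sum_{l\ge1}\theta_lL^{-l})$, where $U\in\{0,1\}$ and the digits are not eventually constant. For $v\in\T_x$ with $|v|=n$, induction on $n$ gives
\[
S_v^{-1}x=L\Big(V+\sum_{l\ge1}\theta_{n+l}L^{-l}\Big)\qquad\text{for some }V\in\{0,1\}.
\]
Call $V$ the label of $v$. A vertex of level $n$ with label $V$ has exactly $C_{\theta_{n+1}}(V,V')$ children in $\T_x$ with label $V'$.

Given an open interval $O\subset K$, choose $U$ and the first $\ell_1\ge1$ digits so as to force $x\in O$. Once $\ell_j$ digits have been chosen, append $n_j:=j\ell_j$ digits $0$ and then $jn_j$ digits $L-1$. This defines $\ell_{j+1}$.

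There are at most $m^{\ell_j}$ vertices of level $\ell_j$. One with label $0$ has a single descendant at level $\ell_j+n_j$. One with label $1$ has $L^{n_j}$ descendants at that level, all with label $1$, and each of these has a single descendant at level $\ell_{j+1}$. These single descendants form a set $\Pi_j$ that meets every ray. For each $b>1$,
\[
\sum_{v\in\Pi_j}b^{-|v|}\ \le\ m^{\ell_j}\big(b^{-j\ell_j}+L^{n_j}b^{-jn_j}\big)\ \longrightarrow\ 0\qquad\text{as }j\to\infty,
\]
because $n_j\ge\ell_j$. So $\br(\T_x)=1$. Since $O$ was arbitrary, $\beta=1$, and the claim about interior points follows from Theorem \ref{Thm.Threshold}.

Repeating each map $k$ times multiplies every $C_j$, and hence $\lsr$, by $k$. Each vertex $v$ of $\T_x$ is replaced by $k^{|v|}$ vertices, so the sets $\Pi_j$ now give $\beta\le k$. Every coding tree contains a $k$-ary tree, whence $\beta\ge k$.
\end{Proofof}

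\begin{Proofof}{Theorem \ref{Thm.Phase}}
The products $C_\theta$ are nonzero integer matrices, so $\lsr\ge1$. Statement (ii) of Section \ref{Sec.Results} and Theorem \ref{Thm.Threshold} then give $1\le\beta\le\lsr$, and $\lsr\le e^\lambda$ is clear. Since $\eta$ is self-similar and has no atoms,
\begin{equation}\label{Eq.Eta}
\eta(J^U_\theta)=m^{-|\theta|}\sum_VC_\theta(U,V)\,\eta(J^V).
\end{equation}
Summing over $U$ shows that
\begin{equation}\label{Eq.Norm}
\sum_U\eta(J^U_\theta)\ \asymp\ m^{-|\theta|}\|C_\theta\|,
\end{equation}
where $\asymp$ means equality up to factors bounded away from $0$ and $\infty$, uniformly in $\theta$.

Fix a digit word $\sigma$ such that all entries of $C_\sigma$ are at least $1$. We use it to glue words, a standard device for nonnegative matrices (cf.\ \cite{FL}): for all digit words $\theta,\theta'$,
\begin{equation}\label{Eq.Glue}
\|C_{\theta\sigma\theta'}\|\ge\|C_\theta\|\,\|C_{\theta'}\| .
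\end{equation}

\vspace{.2cm}
(a) The image of $\eta$ under $x\mapsto x/L\bmod1$ is the law of $\sum_{k\ge1}t_{i_k}L^{-k}\bmod1$. It is a factor of a Bernoulli shift and so is invariant and ergodic for multiplication by $L$. Being absolutely continuous, it equals Lebesgue measure. By \eqref{Eq.Norm}, $\|C_\theta\|\asymp(m/L)^{|\theta|}$, and thus $\lsr=e^\lambda=m/L$.

It remains to show $\beta\ge m/L$, for which we may assume $m>L$. Put
\[
\phi(x):=\limsup_{n\to\infty}\,(L/m)^n\,\#\{v\in I^n:x\in K_v\}.
\]
This function vanishes outside $K$. It is bounded, because $x$ lies in at most two of the intervals $J^U_\theta$ of a given level. If $x\in J^U_{\sigma\theta}$, then $x$ lies in at least $\sum_VC_{\sigma\theta}(U,V)\ge\|C_\theta\|$ cylinders of level $|\sigma\theta|$. So $\phi$ is bounded away from zero on $J^U_\sigma$. Splitting off the first letter of $v$ gives
\[
\phi\le(L/m)\sum_{i\in I}\phi\circ S_i^{-1}.
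\]
If $p_i=p\in(L/m,1)$ for all $i$, then $\cL\phi\ge(pm/L)\phi\ge\phi+a\phi^2$ for small $a>0$. Proposition \ref{Prop.Family} and Theorem \ref{Thm.Threshold} yield $p\beta>1$. Hence $\beta\ge m/L$.

\vspace{.2cm}
(b) We assume $\lsr=e^\lambda$ and show that $\eta$ is absolutely continuous. Let
\[
\Delta(\theta):=\log\|C_\theta\|-|\theta|\log\lsr\ \ge\ 0\qquad\text{and}\qquad c_\sigma:=|\sigma|\log\lsr .
\]
By \eqref{Eq.Glue}, $\Delta(\theta\sigma\theta')\ge\Delta(\theta)+\Delta(\theta')-c_\sigma$.

Suppose that $\Delta(\tau)\ge2c_\sigma+1$ for some word $\tau$. Then every word containing $k$ disjoint copies of $\sigma\tau\sigma$ has $\Delta\ge k$. By the law of large numbers there is $c>0$ such that, almost surely, the first $n$ terms of a uniform digit sequence contain at least $cn$ such copies for all large $n$. This gives $\lambda\ge\log\lsr+c$, a contradiction.

So $\Delta$ is bounded, that is, $\|C_\theta\|\asymp\lsr^{\,|\theta|}$. Summing \eqref{Eq.Norm} over all $\theta$ of length $n$ gives $(L\lsr/m)^n\asymp1$, and hence $\lsr=m/L$. By \eqref{Eq.Norm} again, $\eta(J^U_\theta)$ is at most a constant times $L^{-|\theta|}$. Thus $\eta$ has a bounded density.

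\vspace{.2cm}
The final assertions of the theorem follow from (a), (b), statement (i) of Section \ref{Sec.Results}, and Theorems \ref{Thm.Main} and \ref{Thm.Threshold}.
\end{Proofof}

\section{Glossary}

\begin{tabular}{p{0.18\textwidth}p{0.74\textwidth}}
$I$, $m$ & alphabet and number of its letters\\
$K$, $K_v$ & attractor and cylinder of the word $v$\\
$\T$, $\cT$ & tree of all words (cells) and random tree of retained words\\
$\Lambda$, $\Lambda^v$ & random limit set and its copy below $v$\\
$p_i$, $\kappa$ & probability that $i$ is retained, and that no letter is\\
$\cN$, $N$ & set of offsets and its size\\
$\cN(u)$ & offsets that can occur in cell $u$\\
$Z_u(g)$ & number of parasites with offset $g$ in cell $u$\\
$M_w$, $\mu_{R,w}$ & mean matrix along $w$ and sum of its rows indexed by $R$\\
$\cL$ & the operator $\phi\mapsto\sum_ip_i\,\phi\circ S_i^{-1}$\\
$h$, $\psi$ & hitting probability of a point, and $-\log(1-h)$\\
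$\gamma_n(\cR)$ & growth factor of the family $\cR$ in $n$ generations, see \eqref{Eq.Gamma}\\
$\T_x$, $\beta$ & coding tree of $x$, and critical branching number\\
$C_\theta$, $\eta$ & matrices and natural measure of an integer system\\
$\lsr$, $\lambda$ & lower spectral radius and Lyapunov exponent of the $C_\theta$
\end{tabular}

\end{document}
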